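\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\muML}{\mu\mathit{ML}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\EF}{\mathsf{EF}\,}
\newcommand{\AG}{\mathsf{AG}\,}
\newcommand{\step}{\mathit{step}}
\newcommand{\nm}{\mathit{name}}
\newcommand{\any}{\mathit{any}}
\newcommand{\ex}{\mathit{ex}}
\newenvironment{tlist}
  {\begin{list}{$\blacktriangleright$}{\leftmargin=1.6em}}{\end{list}}

\begin{document}
\title{Lindstr\"om theorems for the modal $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known Lindstr\"om theorems for modal logics depend on Compactness or
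on related conditions that fixed-point logics do not satisfy. Van Benthem,
ten Cate and V\"a\"an\"anen asked whether the modal $\mu$-calculus can be
characterized by bisimulation invariance and the finite model property.

We show that these two properties alone do not suffice, and then prove
three Lindstr\"om theorems. Among abstract modal logics that allow a
regular program to be substituted for the accessibility relation, the
$\mu$-calculus is maximal with respect to bisimulation invariance, the
finite model property and uniform interpolation. Over finite structures,
the same holds with decidable model checking in place of the finite model
property. For logics that have individual variables, bisimulation
invariance and the finite model property suffice without interpolation.
The last result also yields a general preservation theorem.
\end{abstract}

\maketitle

\section{Introduction}

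A Lindstr\"om theorem explains why a logic stops where it does. It names a
few properties of the logic, and shows that any gain in expressive power
destroys one of them. For first-order logic, these are Compactness and the
L\"owenheim-Skolem property \cite{Lin69}. The modal counterpart is:

\begin{trivlist}\item
\textbf{The modal Lindstr\"om theorem \cite{vB07}.}
\emph{No proper extension of basic modal logic is both compact and
invariant for bisimulations.}
\end{trivlist}

There are now many results of this kind, covering graded, global, guarded
and coalgebraic languages \cite{dR95,BCV09,OP08,KV10,Enq13,HO26}; see also
\cite{Otto26}. They rest on Compactness, on a bound on the depth that a
formula can see, or on \L o\'s's theorem. None of these survives the
addition of fixed points. For the modal $\mu$-calculus $\muML$, the central
fixed-point logic of computer science, what we have instead is a
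preservation theorem:

\begin{trivlist}\item
\textbf{The Janin-Walukiewicz theorem \cite{JW96}.}
\emph{The bisimulation invariant formulas of monadic second-order logic
are, up to equivalence, those of $\muML$.}
\end{trivlist}

Colcombet, Doumane and Kuperberg \cite{CDK25} recently proved that this
also holds over finite structures. Both results compare $\muML$ with one
particular logic. Van Benthem, ten Cate and V\"a\"an\"anen
\cite[Sect.~4.3]{BCV09} asked for a characterization among abstract logics,
and proposed bisimulation invariance and the finite model property as its
ingredients. They also drew attention to the lack of Lindstr\"om theorems
over finite structures, and asked what uniform interpolation implies for
abstract logics \cite[Sects.~4.4, 4.5]{BCV09}. It turns out that the three
problems belong together. Our main results are the following.

\begin{trivlist}\item
\textbf{The Lindstr\"om theorem for $\muML$ (Theorem~\ref{thm:main}).}
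\emph{An extension of $\muML$ that is closed under program substitution has
bisimulation invariance, the finite model property and uniform
interpolation iff it is no more expressive than $\muML$.}
\item
\textbf{The Lindstr\"om theorem for $\muML$ on finite structures
(Theorem~\ref{thm:finite}).}
\emph{Over finite models, the same holds with decidable model checking in
place of the finite model property.}
\end{trivlist}

Closure under program substitution means that a regular program, such as
$R^*$, may take the place of the accessibility relation $R$. It is a modal
form of the substitution property of abstract model theory. To our
knowledge, no Lindstr\"om theorem for $\muML$ was known before, on either
class of structures.

We proceed in two stages. Section~\ref{sec:fmp} takes the question of
\cite{BCV09} as it stands. The answer is negative for abstract modal logics
as defined there, and positive for logics with individual variables.
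Section~\ref{sec:ui} shows that uniform interpolation can do the work of
variables, and derives the two theorems above from a dichotomy. A logic of
the kind considered either collapses to $\muML$ on finite models, or defines
\emph{every} recursively enumerable bisimulation invariant property of
strongly connected finite models.

The closest precedents for this dichotomy come from formal language theory.
Zetzsche, Kuske and Lohrey \cite{ZKL17} showed that Boolean operations and
rational transductions generate the arithmetical hierarchy from any
non-regular language of finite words. Boja\'nczyk, Kelmendi, Stefa\'nski
and Zetzsche \cite{BKSZ20} extended this to $\omega$-words. We take from
\cite{ZKL17} the idea of using Myhill-Nerode classes as an infinite supply
of names. The argument of \cite{BKSZ20} needs genuine set quantifiers on
non-periodic words. We have no such tool, since we control the meaning of a
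uniform interpolant only on finite models. The one deep result that we
import is the algebraic characterization of regular tree languages from
\cite{CDK25}.

Some questions remain. In particular, we do not know whether program
substitution can be dispensed with, or whether Craig interpolation would be
enough.

\section{From the finite model property to the $\mu$-calculus}
\label{sec:fmp}

In this first part we determine how far bisimulation invariance and the
finite model property go on their own.

\subsection{A proper extension with the finite model property}

Kripke models $M=(W,R,V)$ interpret one binary relation and countably many
proposition letters. As in \cite[Sect.~3.1]{BCV09}, an \emph{abstract modal
logic} $\cL$ consists of a set of formulas and an isomorphism invariant
truth relation between pointed models and formulas. It is required to be
closed under Boolean operations, renaming of letters, and relativisation. A
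formula is \emph{over} a set $Q$ of letters if its truth does not depend on
letters outside $Q$. We assume throughout that each formula is over some
finite set.

We write $(M,w)\sim_Q(N,v)$ for bisimilarity with respect to the letters in
$Q$. A bisimulation invariant formula over $Q$ is invariant for $\sim_Q$, as
one sees by making all other letters false. \emph{Programs} are given by
\[\pi ::= R \mid \beta? \mid \pi;\pi \mid \pi\cup\pi \mid \pi^*\]
where $\beta$ is a Boolean combination of letters. They denote binary
relations as in propositional dynamic logic. We write $R^+$ for $R;R^*$, and
$\Diamond^*,\Box^*,\Diamond^+,\Box^+$ for the modalities of $R^*$ and $R^+$.
The model $M^\pi$ is $M$ with $R$ replaced by the denotation of $\pi$. Every
bisimulation between $M$ and $N$ is one between $M^\pi$ and $N^\pi$. The
following properties of $\cL$ will concern us:
\begin{tlist}
\item \emph{closure under program substitution}: for each $\phi\in\cL$ and
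each program $\pi$ there is $\phi[\pi]\in\cL$ such that
$M,w\models\phi[\pi]$ iff $M^\pi,w\models\phi$.
\item \emph{finite model property}: each satisfiable formula has a finite
model.
\item \emph{uniform interpolation}: for each $\phi\in\cL$ and finite $Q$
there is $\I_Q\phi\in\cL$ over $Q$ such that $\phi\models\I_Q\phi$, and
$\I_Q\phi\models\psi$ for every $\psi\in\cL$ over $Q$ with
$\phi\models\psi$.
\end{tlist}
Under the finite model property, two formulas that agree on finite models
are equivalent.

The $\mu$-calculus is bisimulation invariant. It is closed under program
substitution, since it can define the modalities $\langle\pi\rangle$. It is
decidable and has the finite model property \cite{Koz88,SE89}, and it has
uniform interpolation \cite{DH00}. Moreover, for finite $M$ and $Q$ one can
compute a \emph{characteristic formula} in $\muML$ that defines the
$\sim_Q$-class of $(M,w)$.

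\begin{prop}\label{prop:example}
There is a proper extension of $\muML$ that is bisimulation invariant, is
closed under program substitution, and has the finite model property. Its
truth relation on finite models is decidable.
\end{prop}

\begin{proof}
The \emph{$\pi$-height} of a point is the supremum, in
$\mathbb N\cup\{\infty\}$, of the lengths of $\pi$-paths starting there. For
a set $S=\{s_0<s_1<\cdots\}$ of natural numbers, let $H_\pi$ say that the
$\pi$-height belongs to $S$. Let $\cL$ consist of the Boolean combinations
of $\muML$-formulas and formulas $H_\pi$, effectively listed as
$\theta_0,\theta_1,\ldots$ This logic is bisimulation invariant and closed
under renaming and program substitution. The relativisation of $\phi$ to $p$
is $p\land\phi[R;p?]$.

We choose $S$ recursively, with $s_0=1$. Let $\theta_j^n$ be the
$\muML$-formula obtained from $\theta_j$ by reading each $H_\pi$ as ``the
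$\pi$-height is one of $s_0,\ldots,s_n$''. Let $s_{n+1}$ be the least number
above $2s_n$ such that each satisfiable $\theta_j^n$ with $j\leq n$ has a
model with fewer than $s_{n+1}$ points. The set $S$ is decidable, and so is
truth in finite models.

If $\theta_j$ holds at $(M,w)$, then so does $\theta_j^n$ for some $n\geq j$.
Hence $\theta_j^n$ has a model with fewer than $s_{n+1}$ points. All finite
heights in that model are below $s_{n+1}$, so it satisfies $\theta_j$.
Finally, $H_R$ is not expressible in $\muML$, because on finite chains a
$\muML$-formula defines an ultimately periodic set of lengths.
\end{proof}

Some further assumption is therefore needed. Our positive results all use
the same description of what it takes for a formula to lie outside $\muML$.

\subsection{A Myhill-Nerode criterion for definability}\label{sec:MN}

Fix a bisimulation invariant formula $\phi$ over a finite set $P$. The
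\emph{colour} of a point is the set of letters from $P$ true there. Let $e$
be a fresh letter, marking points that are to be skipped, and put
\[\hat\phi=\phi[\varepsilon],\qquad\text{where }
  \varepsilon=(R;e?)^*;R;\neg e?.\]

Let $\Sigma$ be the ranked alphabet with a unary symbol for each colour, a
binary symbol $+$, and a constant $0$. A finite or infinite tree is
\emph{regular} if it has finitely many distinct subtrees. A \emph{context}
is a regular tree over $\Sigma$ and one more constant $\circ$, the
\emph{hole}, whose root is not a hole. It may contain any number of holes,
including none or infinitely many. The product $st$ is obtained by putting
$t$ in every hole of $s$, and $s^\omega$ is the regular $\Sigma$-tree
$sss\cdots$.

Each context $s$ has a finite pointed Kripke model $\Gamma(s)$. Its points
are a root, which stands for $s$, and the distinct proper subtrees of $s$
other than $\circ$. Edges lead to immediate subtrees, so that no edge enters
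the root. A point whose top symbol is a colour $a$ satisfies just the
letters in $a$, and the remaining points satisfy just $e$. An \emph{exit} is
a point that has $\circ$ as an immediate subtree.

Let $K$ be the set of regular $\Sigma$-trees $t$ with
$\Gamma(t)\models\hat\phi$. In analogy with Arnold's congruence for
$\omega$-words \cite{Arn85}, define
\[s\equiv_\phi t\quad\text{iff}\quad\text{for all contexts } b,c:\quad
  b(sc)^\omega\in K\Leftrightarrow b(tc)^\omega\in K.\]
We will show that $\phi$ is definable in $\muML$ on finite models if
$\equiv_\phi$ has finite index.

We need some terminology from \cite{CDK25}. A \emph{system} of rank $n$ over
a ranked set $A$ is a finite graph with an initial vertex and with vertices
labelled in $A$. A vertex whose label has rank $k$ has $k$ ordered outgoing
edges, each leading to a vertex or to one of the variables
$x_1,\ldots,x_n$. All vertices and variables are reachable from the initial
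vertex. A system unfolds to a regular tree, and a system whose labels are
systems can be \emph{flattened} by substituting each label for its vertex.
An \emph{algebra} is a ranked set $A$ with a rank preserving evaluation map
from systems over $A$ to $A$, such that
\begin{tlist}
\item the one-vertex system $a(x_1,\ldots,x_n)$ has value $a$;
\item a system of systems gets the same value whether we first flatten it or
first evaluate its labels;
\item systems with the same unfolding have the same value.
\end{tlist}
The algebra \emph{recognises} a set of regular $\Sigma$-trees if, for some
rank preserving map $\Sigma\to A$, the value of a system of rank $0$ over
$\Sigma$ determines whether its unfolding is in the set.

\begin{fact}[Colcombet, Doumane and Kuperberg \cite{CDK25}]\label{fact:CDK}
Suppose that a set of regular trees over a finite ranked alphabet is
recognised by an algebra with finitely many elements of each rank. Then it
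is the set of regular trees accepted by some nondeterministic parity tree
automaton.
\end{fact}

\begin{lem}\label{lem:algebra}
If $\equiv_\phi$ has finite index, then $K$ is recognised by an algebra with
finitely many elements of each rank.
\end{lem}

\begin{proof}
An \emph{$n$-environment} is a system $C$ of rank $0$ in which one vertex is
labelled by a new symbol $X$ of rank $n$, and the others are labelled in
$\Sigma$. For systems $S,S'$ of rank $n$ over $\Sigma$, put $S\simeq S'$ if,
for every $n$-environment $C$, the unfoldings of $C[S/X]$ and $C[S'/X]$ are
both in $K$ or both outside $K$. Systems with the same unfolding are
equivalent. Since a system of systems has finitely many labels, which can be
exchanged one at a time, $\simeq$ is a congruence for flattening. The
quotient is thus an algebra. Taking $C=X$ shows that it recognises $K$.

It remains to count the classes of rank $n$. Unfold an $n$-environment $C$
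from its initial vertex and from the $n$ successors of $X$, putting a hole
wherever $X$ is met. This gives trees $b,c_1,\ldots,c_n$, each of which is a
context or the bare hole. The unfolding of $C[S/X]$ is $bt$, where $t$ is
the unique tree with
\[t=S(c_1t,\ldots,c_nt).\]
We claim that, for given $S$, whether $bt\in K$ depends only on the set
$K_b=\{t'\mid bt'\in K\}$ of regular $\Sigma$-trees and on the
$\equiv_\phi$-classes of the $c_i$. Here the bare hole counts as a class of
its own.

The claim is clear for $b$. If $c_i$ is a context, let $g$ be the context
determined by
\[g=S(c_1g,\ldots,c_{i-1}g,\circ,c_{i+1}g,\ldots,c_ng).\]
The tree $g(c_ig)^\omega$ solves the equation for $t$, so
$bt=(bg)(c_ig)^\omega$. Both $bg$ and $g$ are contexts that do not depend on
$c_i$. Hence $c_i$ may be replaced by any equivalent context, which proves
the claim.

There are only finitely many sets $K_b$. Indeed, $K_\circ=K$, and if $b$ is
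a context, then membership of a $\Sigma$-tree $t'$ in $K_b$ depends only on
its $\equiv_\phi$-class, since $bt'=b(t'c)^\omega$ for any $c$. So the
$n$-environments fall into finitely many types, and the $\simeq$-class of
$S$ is determined by the set of types for which $bt\in K$.
\end{proof}

The passage from tree automata to $\muML$ adapts the duplication argument of
\cite{JW96}, which is also used in \cite{CDK25}.

\begin{lem}\label{lem:MN}
If $\equiv_\phi$ has finite index, then $\phi$ agrees with some
$\muML$-formula on all finite models.
\end{lem}

\begin{proof}
By Fact~\ref{fact:CDK} and Lemma~\ref{lem:algebra}, there is a parity
automaton $\mathcal A$ whose regular trees are those in $K$. We use the
convention that on each infinite branch the largest priority occurring
infinitely often must be even.

A \emph{cluster} of colour $a$ is a finite term $a(t)$, where $t$ is built
from $+$, $0$ and open leaves. A run on a cluster assigns states to all
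nodes, and obeys the transitions of $\mathcal A$ at all nodes other than the
open leaves. The \emph{outcome} at an open leaf is the pair consisting of
its state and the largest priority on the path leading to it. Let $O$ be the
finite set of all pairs of a state and a priority.

For $Y\subseteq X\subseteq O$, call $(X,Y)$ \emph{$n$-realisable} for
$(q,a)$ if some run from the state $q$ on a cluster of colour $a$ has $X$ as
its set of outcomes, and has each member of $Y$ at $n$ or more leaves. Call
$(X,Y)$ \emph{admissible} for $(q,a)$ if it is $n$-realisable for all $n$. By
finiteness, there is $n_0\geq 1$ such that $n_0$-realisability always
implies admissibility.

Consider the following parity game on a Kripke model. At a position
$(v,(q,m))\in W\times O$, which has priority $m$, player $\exists$ chooses a
pair $(X,Y)$ admissible for $q$ and the colour of $v$. She then pairs each
member of $X$ with a successor of $v$, and each successor of $v$ with a
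member of $Y$. Player $\forall$ picks one of these pairs as the next
position. A player who cannot move loses. This is the acceptance game of a
modal automaton whose transitions are disjunctions of formulas
$\bigwedge_{o\in X}\Diamond o\land\Box\bigvee_{o\in Y}o$. Hence
\cite{JW95,JW96} there is $\psi\in\muML$ that holds at $w$ iff $\exists$ wins
from $(w,o_0)$, where $o_0$ consists of the initial state and its priority.
Let $M$ be finite.

Suppose that $M,w\models\phi$. Give each point $v$ a cluster of its colour
with $n_0|O|$ open leaves for each successor $v'$, and link these leaves to
the cluster of $v'$. Unfolding from $w$ yields a regular tree $t$ with
$\Gamma(t)^\varepsilon\sim_P(M,w)$. So $t\in K$, and there is an accepting
run on $t$. Player $\exists$ follows this run down the tree. In the current
cluster she lets $X$ be the set of all outcomes, and $Y$ the set of those
that occur at least $n_0$ times. By the pigeonhole principle, each successor
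has a leaf with outcome in $Y$. She can therefore choose all her pairs from
leaves of the cluster. Infinite plays follow branches of the run, so she
wins.

Conversely, suppose that $\exists$ has a winning strategy from $(w,o_0)$,
which we may take to be positional. For each position $(v,(q,m))$ that can
arise, take a cluster and a run witnessing that her pair $(X,Y)$ is
$|W|$-realisable. Link each open leaf to one of her pairs $(v',o)$, with $o$
the outcome at that leaf, in such a way that every successor $v'$ is used.
This is possible: first reserve a separate leaf for each successor, using
its partner in $Y$, and then treat the remaining leaves using the partners
of the members of $X$. Unfolding gives a regular tree $t$ with
$\Gamma(t)^\varepsilon\sim_P(M,w)$, and a run on $t$. The infinite branches
of the run correspond to plays won by $\exists$, so the run is accepting.
Hence $t\in K$ and $M,w\models\phi$.
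\end{proof}

To exploit an infinite index, we have to compare contexts inside a model.
Take fresh letters $\ex_1,\ex_2$ and $\step$. For points $y,z$ of a model
$H$, let $H\langle y,z\rangle$ be $H$ with new edges from all $\ex_1$-points
to $y$ and from all $\ex_2$-points to $z$. The \emph{test relation} of a
model $M$ is defined by
\[T(x,y,z)\quad\text{iff}\quad M^{R;\step?}\langle y,z\rangle,x\models\hat\phi.\]
A \emph{library} for a family $(s_\alpha)$ of pairwise inequivalent contexts
is a disjoint union $H$ of
\begin{tlist}
\item the models $\Gamma(s_\alpha)$, with their exits marked by $\ex_2$, and
\item for each $\alpha\neq\beta$, two models $\Gamma(b)$ and $\Gamma(c)$ with
their exits marked by $\ex_1$, where $b,c$ witness that
$s_\alpha\not\equiv_\phi s_\beta$.
\end{tlist}
We denote the roots of these components by $s_\alpha$, $b$ and $c$. Clearly
$(H\langle s_\alpha,c\rangle,b)$ is bisimilar over $P\cup\{e\}$ to
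$\Gamma(b(s_\alpha c)^\omega)$. Consequently:
\begin{equation}\label{eq:sep}
\parbox{.86\linewidth}{if $\alpha\neq\beta$, there are roots $b,c$ such that
$\hat\phi$ holds at $b$ in exactly one of $H\langle s_\alpha,c\rangle$ and
$H\langle s_\beta,c\rangle$.}
\end{equation}

\subsection{A Lindstr\"om theorem for logics with variables}

An \emph{abstract modal logic with variables} has formulas
$\phi(x_1,\ldots,x_k)$, $k\geq1$, that are evaluated at tuples of points.
Each formula is over a finite set of letters. We require closure under
Boolean operations, under renaming of letters and of variables, and under
\begin{tlist}
\item \emph{bounded quantification} $\exists y(x\mathrel\pi y\land\phi)$,
for distinct variables $x,y$ and programs $\pi$;
\item \emph{program substitution with parameters}, where programs may also
use the atomic step $@y$, which leads from any point to the value of $y$.
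\end{tlist}
The formulas in one free variable form the \emph{modal part} of the logic.
In this setting, the question of \cite{BCV09} has a positive answer.

\begin{thm}\label{thm:variables}
Let $\cL$ be the modal part of an abstract modal logic with variables, and
suppose that $\cL$ extends $\muML$. Then $\cL$ has bisimulation invariance
and the finite model property iff it is no more expressive than $\muML$.
\end{thm}

\begin{proof}
Only the direction from left to right needs proof. By Lemma~\ref{lem:MN} and
the finite model property, it suffices to show that $\equiv_\phi$ has finite
index for each $\phi\in\cL$. Suppose instead that $s_0,s_1,\ldots$ are
pairwise inequivalent.

The test relation is expressed by substituting
$(R;\step?)\cup(\ex_1?;@y)\cup(\ex_2?;@z)$ for $R$ in $\hat\phi(x)$. Let $d$
be a fresh letter. Using bounded quantification, we can write a formula
$\theta(x)$ which says:
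\begin{enumerate}[(1)]
\item some $d$-point is reachable from $x$, and each such point has a
successor satisfying $d$;
\item if $y,y'$ are $d$-points with $xR^*y$ and $yR^+y'$, then there are
$u,v$ reachable from $x$ such that exactly one of $T(u,y,v)$ and $T(u,y',v)$
holds.
\end{enumerate}
In a finite model, (1) yields a reachable $d$-point $y$ with $yR^+y$, and
this contradicts (2). Yet $\theta$ is satisfiable. Take a library for
$(s_n)$. Make $\step$ true at all points other than the roots, and $d$ true
at the roots $s_n$. Add edges from $s_n$ to $s_{n+1}$, and a new point $w$
with edges to all roots. The test relation ignores the new edges, so
$\theta$ holds at $w$ by \eqref{eq:sep}. This contradicts the finite model
property.
\end{proof}

As with the results in \cite{BCV09}, a preservation theorem follows. It
identifies the logics that can replace monadic second-order logic in the
Janin-Walukiewicz theorem.

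\begin{cor}\label{cor:preservation}
Let $\cL$ be a logic with individual variables that extends $\muML$, and is
closed under first-order operations and under substitution of formulas with
parameters for relation symbols. Then $\muML$ is the bisimulation invariant
fragment of $\cL$ iff this fragment has the finite model property.
\end{cor}

\begin{proof}
Call $\phi(x_1,\ldots,x_k)\in\cL$ invariant if it cannot distinguish
$(M,\vec w)$ from $(N,\vec v)$ when each $w_i$ is bisimilar to $v_i$. Every
program with parameters is definable in $\cL$. For iteration, substitute the
given relation for $R$, and equality with the end point for $p$, in
$\Diamond^*p$. Moreover, a bisimulation that links corresponding parameters
is a bisimulation for each such program. So the invariant formulas form an
abstract modal logic with variables, and Theorem~\ref{thm:variables}
applies.
\end{proof}

Applied to monadic second-order logic, the construction in this proof also
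shows, by \cite{JW96}, that $\muML$ is itself the modal part of an abstract
modal logic with variables.

\section{From uniform interpolation to the $\mu$-calculus}\label{sec:ui}

We now return to abstract modal logics, whose formulas are evaluated at a
single point. We also consider \emph{logics on finite models}, for which
truth, consequence and all the properties defined above refer to finite
models only.

In Sections~\ref{sec:quantifiers} and~\ref{sec:coding}, $\cL$ is a
bisimulation invariant extension of $\muML$ that is closed under program
substitution and has uniform interpolation. We assume that it either has the
finite model property or is a logic on finite models. \emph{All models in
these two subsections are finite.} Note that $\cL$ is not assumed to be
closed under modal operators.

\subsection{Interpolants as quantifiers}\label{sec:quantifiers}

On finite models, uniform interpolants have to be the bisimulation
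quantifiers familiar from \cite{DH00}.

\begin{lem}\label{lem:quantifier}
$M,w\models\I_Q\phi$ iff $N,v\models\phi$ for some $(N,v)\sim_Q(M,w)$.
\end{lem}

\begin{proof}
If there is such an $(N,v)$, it satisfies $\I_Q\phi$, which is invariant for
$\sim_Q$. Otherwise, let $\chi$ be the characteristic formula of $(M,w)$
over $Q$. Then $\phi\land\chi$ has no finite model, so
$\phi\models\neg\chi$. Hence $\I_Q\phi\models\neg\chi$, and $\I_Q\phi$ fails
at $(M,w)$.
\end{proof}

A bisimulation quantifier cannot be made to select a single point. But two
of them can simulate this: one player marks a non-empty set, and the other
is allowed to shrink it. We first use this to evaluate formulas away from
the distinguished point.

\begin{lem}\label{lem:EF}
For each $\phi\in\cL$ there is $\EF\phi\in\cL$ such that $M,w\models\EF\phi$
iff $\phi$ holds at some point reachable from $w$.
\end{lem}

\begin{proof}
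Let $\phi$ be over the finite set $P$. Take fresh letters $x,y,r$ and $p'$
($p\in P$), and let a prime denote the renaming $p\mapsto p'$. We identify a
colour $a\subseteq P$ with the conjunction of literals describing it. Put
$\lambda=(r?;R^*;y?;R)\cup(\neg r?;R)$ and
\[\phi_a=\I_{P\cup\{y\}}\Big(r\land a'\land
  \Box^+\big(\neg r\land\bigwedge_{p\in P}(p\leftrightarrow p')\big)
  \land\phi'[\lambda]\Big).\]
Given $(M,w)$, add a new point $w_a$ of colour $a$, whose successors are the
successors of the $y$-points reachable from $w$. Some
$(N,v)\sim_{P\cup\{y\}}(M,w)$ satisfies the first three conjuncts: let $v$ be
a fresh copy of $w$. For every such $(N,v)$, the pointed model
$(N^\lambda,v)$, with each $p'$ read as $p$, is $P$-bisimilar to $w_a$. So
$M,w\models\phi_a$ iff $\phi$ holds at $w_a$. Now let $\EF\phi$ be
\[\bigvee_{a\subseteq P}\I_P\Big(\Diamond^*x\land\Box^*(x\to a)\land
  \neg\I_{P\cup\{x\}}\big(\Diamond^*y\land\Box^*(y\to x)\land\neg\phi_a\big)\Big).\]

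Suppose that $\phi$ holds at a reachable point $u$ of colour $a$. Make $x$
true just at $u$. In every $(P\cup\{x\})$-bisimilar model of
$\Diamond^*y\land\Box^*(y\to x)$, all reachable $y$-points are $P$-bisimilar
to $u$. Then so is the new point of colour $a$, and $\phi_a$ holds. Thus
$M,w\models\EF\phi$.

Conversely, let $(N,v)\sim_P(M,w)$ witness the disjunct for $a$. Make $y$
true at just one reachable $x$-point $u$. Then $\phi_a$ holds at $v$, so
$\phi$ holds at $u$. This point is $P$-bisimilar to a point reachable from
$w$.
\end{proof}

We write $\AG\phi$ for $\neg\EF\neg\phi$. Call a model \emph{connected} if it
is finite and $R^+=W\times W$. A \emph{terminal component} of a model is a
minimal non-empty subset that is closed under successors. If all its points
have successors, it is a connected generated submodel. For connected $M,N$,
write $M\sim_QN$ if some point of $M$ is $Q$-bisimilar to some point of $N$.
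In that case each point of either model is $Q$-bisimilar to a point of the
other.

A class $\cP$ of connected models is \emph{definable} if there is
$\phi\in\cL$ such that, for all connected $M$ and all points $w$, we have
$M,w\models\phi$ iff $M\in\cP$. The definable classes are closed under
Boolean operations. By Lemma~\ref{lem:EF}, they include the class of
connected models in which a given formula holds somewhere.

\begin{lem}\label{lem:projection}
If $\cP$ is definable and $Q$ is finite, then the class $\I_Q\cP$ of
connected models $M$ with $M\sim_QN$ for some $N\in\cP$ is definable.
\end{lem}

\begin{proof}
Let $\phi$ define $\cP$. The formula $\I_Q\AG\phi$ holds throughout each
member of $\I_Q\cP$. Conversely, let $M$ be connected, and let
$(N,v)\sim_Q(M,w)$ satisfy $\AG\phi$. Take a terminal component $N'$ reachable
from $v$. It is connected, $N'\sim_QM$, and $\phi$ holds in $N'$ by
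bisimulation invariance. So $M\in\I_Q\cP$.
\end{proof}

Now fix $\phi\in\cL$ over $P$, with its test relation $T$. Let $Q$ be a finite
set of letters containing $P\cup\{e,\ex_1,\ex_2,\step\}$. The \emph{test
formulas} over $Q$ are built from the atoms $p(x)$, for $p\in Q$, and
$T(x,y,z)$ by Boolean operations and the quantifiers $\exists y$ and
$\exists y(xRy\land\cdots)$, with $x$ distinct from $y$. Equality is not
allowed. A routine induction shows that test formulas do not distinguish
$(M,\vec w)$ from $(N,\vec v)$ if $M,N$ are connected, $M\sim_QN$, and
$(M,w_i)\sim_Q(N,v_i)$ for all $i$.

\begin{lem}\label{lem:FO}
The connected models of a test sentence form a definable class.
\end{lem}

\begin{proof}
We use the variables as fresh proposition letters. Say that a connected
model $M$ \emph{represents} $w_1,\ldots,w_k$ if each letter $x_i$ denotes a
non-empty set of points that are $Q$-bisimilar to $w_i$. By induction on a
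test formula $\xi(x_1,\ldots,x_k)$, we find a definable class $\cP_\xi$ such
that
\[M\in\cP_\xi\text{ iff }M\models\xi(\vec w),\qquad
  \text{whenever $M$ represents $\vec w$.}\]

For $p(x)$, require that $x\land p$ holds somewhere. For $T(x,y,z)$, require
that $x\land\hat\phi[\rho]$ holds somewhere, where
\[\rho=(R;\step?)\cup(\ex_1?;R^+;y?)\cup(\ex_2?;R^+;z?).\]
This is correct: if $M$ represents $w_1,w_2,w_3$, then $Q$-bisimilarity on
$M$ is a bisimulation between $M^\rho$ and
$M^{R;\step?}\langle w_2,w_3\rangle$. The Boolean cases are immediate.

For $\exists y\,\xi(\vec x,y)$, let $Q'=Q\cup\{x_1,\ldots,x_k\}$, let $z$ be
fresh, and put
\begin{align*}
\cP_1&=\I_{Q'\cup\{z\}}\{N\mid\emptyset\neq y^N\subseteq z^N
        \text{ and }N\notin\cP_\xi\},\\
\cP_2&=\I_{Q'}\{N\mid z^N\neq\emptyset\text{ and }N\notin\cP_1\}.
\end{align*}
We check that $\cP_2$ is as required. Let $M$ represent $\vec w$.

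Suppose that $M\models\xi(\vec w,u)$, and let $M'$ be $M$ with $z$ true just
at $u$. Every $N\sim_{Q'\cup\{z\}}M'$ with $\emptyset\neq y^N\subseteq z^N$
represents a tuple that is pointwise $Q$-bisimilar to $\vec w,u$, and so
belongs to $\cP_\xi$. Hence $M'\notin\cP_1$ and $M\in\cP_2$.

Conversely, let $N$ witness that $M\in\cP_2$. Then $N$ represents a tuple
$\vec v$ that is pointwise $Q$-bisimilar to $\vec w$. Pick $u\in z^N$ and make
$y$ true just at $u$. Since $N\notin\cP_1$, the resulting model is in
$\cP_\xi$, so $N\models\xi(\vec v,u)$. Any point of $M$ that is $Q$-bisimilar
to $u$ is then a witness for $\exists y\,\xi(\vec w,y)$.

For $\exists y(x_iRy\land\xi)$, replace the condition $z^N\neq\emptyset$ by
the condition that $x_i\land\Diamond z$ holds somewhere. In both halves of
the argument, take $u$ to be a successor of an $x_i$-point. In the first
half this is possible because the $x_i$-points are $Q$-bisimilar to $w_i$.
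\end{proof}

\subsection{Coding finite structures}\label{sec:coding}

Test formulas lack equality. If $\phi$ is not definable in $\muML$, the
inequivalent contexts provide a substitute for it, and we obtain the full
strength of first-order logic over finite structures. That strength is
measured by the following standard form of Trakhtenbrot's coding of
computations \cite{Tra50,EF95}.

\begin{fact}\label{fact:Trakh}
Let $\cP$ be a recursively enumerable, isomorphism closed class of finite
Kripke models for a finite set $Q_0$ of letters. There is a first-order
sentence $\sigma$ with the following property. Its vocabulary consists of
unary and binary relation symbols, among them $U$, $R'$ and $p'$
($p\in Q_0$), and $\cP$ consists exactly of the Kripke parts of the finite
models of $\sigma$. Here the \emph{Kripke part} of a structure is the set
$U$, equipped with the restrictions of $R'$ and the $p'$.
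\end{fact}

The elements outside $U$ carry an accepting computation on a code of the
Kripke part. Auxiliary relations of higher arity are avoided by adding one
element for each tuple, with binary relations for its coordinates.

\begin{thm}[Dichotomy]\label{thm:dichotomy}
Suppose that some $\phi\in\cL$ agrees with no $\muML$-formula on finite
models. Then, for each finite $Q_0$, every recursively enumerable class
$\cP$ of connected models that is closed under $\sim_{Q_0}$ is definable.
\end{thm}

\begin{proof}
Take $\sigma$ for $\cP$ from Fact~\ref{fact:Trakh}. After renaming, the
letters used in $\phi$ and in its test relation lie outside $Q_0$. We take
further fresh letters $d$, $\nm$, $\any$, and one letter for each relation
symbol of $\sigma$, denoted in the same way as that symbol. Let $J$ consist
of $\step$, $\nm$, $\any$ and the binary symbols of $\sigma$. For $j\in J$,
write $x\to_jy$ if $xRy$ and $y$ satisfies $j$.

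In any connected model $N$, the test formula
\[x\approx y\quad:=\quad\forall u\forall v\,
   \big(T(u,x,v)\leftrightarrow T(u,y,v)\big)\]
defines an equivalence relation. Let $\mathfrak A(N)$ be the following
structure for the vocabulary of $\sigma$. Its elements are the classes of
$\approx$ on the set of $d$-points. A unary symbol $B$ holds of a class if
some member satisfies the letter $B$. A binary symbol $B$ holds of two
classes if they have members $x$ and $y$, respectively, with $x\to_By$.
Finally, let $Z(N)$ relate a point $x$ of $N$ to a class if $x\to_{\nm}y$ for
some member $y$. Consider the condition
\begin{quote}
$(*)$\quad $\mathfrak A(N)\models\sigma$, and $Z(N)$ is a non-empty
$Q_0$-bisimulation between $N$ and the Kripke part of $\mathfrak A(N)$.
\end{quote}
It is expressed by a test sentence. Quantifiers over $\mathfrak A(N)$ become
quantifiers over $d$-points, and equality becomes $\approx$. In the
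definitions above and in the bisimulation clauses, the relation $R$ of $N$
is only used to quantify over the successors of a point. So the class $\cP'$
of connected models satisfying $(*)$ is definable, by Lemma~\ref{lem:FO}. By
Lemma~\ref{lem:projection}, it suffices to show that $\cP=\I_{Q_0}\cP'$.

If $M\sim_{Q_0}N$ and $N\in\cP'$, then $M$ is $Q_0$-bisimilar to the Kripke
part of a finite model of $\sigma$. Hence $M\in\cP$.

Conversely, let $M=(W,R,V)\in\cP$ be the Kripke part of a finite model
$\mathfrak A$ of $\sigma$, with domain $A\supseteq W$. By Lemma~\ref{lem:MN},
$\equiv_\phi$ has infinite index. So there are pairwise inequivalent contexts
$s_\alpha$ ($\alpha\in A$), and a finite library $H$ for them. Mark each root
$s_\alpha$ with $d$ and with the unary symbols that hold of $\alpha$ in
$\mathfrak A$.

We define a model on $W\times H\times J$. The point $(w,h,i)$ satisfies the
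letters of $Q_0$ true at $w$, the letters true at $h$, and the letter $i$.
There is an edge from $(w,h,i)$ to $(w',h',j)$ iff $wRw'$ and one of the
following holds:
\begin{tlist}
\item $j=\step$, and $h'$ is a successor of $h$ in $H$;
\item $j=\nm$, and $h'=s_w$;
\item $j=\any$;
\item $j$ is a binary symbol $B$, and $(h,h')=(s_\alpha,s_\beta)$ for some
$(\alpha,\beta)\in B^{\mathfrak A}$.
\end{tlist}
Every point has a successor. Let $N$ be a terminal component, so that $N$ is
connected. Because of the edges of the third kind, the first projection is a
$Q_0$-bisimulation between $N$ and $M$, and the second projection $\eta$ maps
$N$ onto $H$.

Since every point of $M$ has a successor, $\eta$ is a bisimulation between
$N^{R;\step?}$ and $H$ over $P\cup\{e,\ex_1,\ex_2\}$. For all points $y,z$ it
is then also one between $N^{R;\step?}\langle y,z\rangle$ and
$H\langle\eta y,\eta z\rangle$. Thus
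\[N\models T(x,y,z)\quad\text{iff}\quad
  H\langle\eta y,\eta z\rangle,\eta x\models\hat\phi.\]
By \eqref{eq:sep} and the surjectivity of $\eta$, two $d$-points $x,y$ satisfy
$x\approx y$ iff $\eta x=\eta y$. The elements of $\mathfrak A(N)$ are
therefore the sets $\eta^{-1}(s_\alpha)$. By the marking of the roots and
the edges of the fourth kind, $\alpha\mapsto\eta^{-1}(s_\alpha)$ is an
isomorphism from $\mathfrak A$ to $\mathfrak A(N)$. By the edges of the second
kind, it identifies $Z(N)$ with the first projection. So $N\in\cP'$, and
$M\in\I_{Q_0}\cP'$.
\end{proof}

\subsection{First application: arbitrary structures}

The dichotomy says nothing about infinite models. So even the formulas it
provides are of no obvious use in writing an axiom of infinity. We get
around this by applying a single formula to two programs, which must differ
on finite models but coincide on an infinite one. We then have no need to
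know its truth value there.

\begin{thm}[Lindstr\"om theorem for $\muML$]\label{thm:main}
Let $\cL$ be an abstract modal logic that extends $\muML$ and is closed under
program substitution. Then $\cL$ has bisimulation invariance, the finite
model property and uniform interpolation iff it is no more expressive than
$\muML$.
\end{thm}

\begin{proof}
We have recalled that $\muML$ has the three properties. Suppose that $\cL$
has them too, and contains a formula that is not equivalent to any
$\muML$-formula. By the finite model property, this formula agrees with no
$\muML$-formula on finite models, so Theorem~\ref{thm:dichotomy} applies.

Take letters $p,q,g$. In a connected model, let $\ell_p$ be the supremum of
all $n$ for which there is a path $w_0Rw_1\cdots Rw_n$ with $p$ true at $w_0$
and $g$ true at $w_1,\ldots,w_n$. Define $\ell_q$ in the same way. The class
$\cP$ of connected models with $\ell_p=\ell_q$ is decidable and closed under
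$\sim_{\{p,q,g\}}$. Let $\psi_0\in\cL$ define it, and put
$\psi=\EF\AG\psi_0$. In a finite model in which all points have successors,
$\psi$ says that some reachable terminal component belongs to $\cP$.

Let $\chi\in\muML$ say that, at each reachable point, at most one of $p,q,g$
holds and
\[\Diamond^+p\land\Diamond^+q\land\Diamond^+g\land\neg\nu x.(g\land\Diamond x)\]
holds. The last conjunct forbids infinite paths of $g$-points. Consider the
programs
\begin{align*}
\pi_0&=(R^+;(p\lor q)?)\ \cup\ (g?;R;g?)\ \cup\ (p?;R^+;g?),\\
\pi_1&=\pi_0\ \cup\ (q?;R^+;g?),\\
\pi_2&=\pi_0\ \cup\ (q?;R^+;g?;R;g?),
\end{align*}
and the $\cL$-formula
\[\theta=\chi\land(\psi[\pi_1]\leftrightarrow\psi[\pi_2]).\]

\begin{trivlist}\item\textbf{Claim:} $\theta$ is satisfiable, but has no
finite model.

\item\textbf{Proof of claim:} Let $M$ consist of a $p$-point, a $q$-point, and
the natural numbers, which satisfy $g$. There is an edge from $n+1$ to $n$
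for each $n$, and the first two points have edges to and from all points.
Then $\chi$ holds everywhere. Since $R^+$ is total and every $g$-point has a
$g$-predecessor, $M^{\pi_1}$ and $M^{\pi_2}$ are the same model. So $\theta$
holds in $M$.

Now let $(M,w)$ be a finite model of $\chi$. We may assume that all points
are reachable from $w$. For $i=1,2$, every point of $M^{\pi_i}$ has a
successor. Let $C$ be a terminal component of $M^{\pi_i}$. Pick a point in
$C$, and a terminal component $B$ of $M$ reachable from it. By $\chi$, $B$ is
connected and contains $p$-points, $q$-points and $g$-points. Let $B'$ be the
set of all points of $B$ of these three kinds. The first and third parts of
$\pi_0$ give $B'\subseteq C$. Since $B'$ is closed under $\pi_i$, we have
$C=B'$.

Let $k\geq1$ be the largest number of points on an $R$-path of $g$-points in
$B$. It exists because $\chi$ excludes cycles of $g$-points. Between
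$g$-points, $\pi_i$ coincides with $R$. A $p$-point of $B$ has $\pi_i$-edges
to all $g$-points of $B$, so $\ell_p=k$ in $C$. For $i=1$, the same argument
gives $\ell_q=k$. For $i=2$, the $g$-successors of a $q$-point are just the
$g$-points that have a $g$-predecessor in $B$, so $\ell_q=k-1$.

Thus all terminal components of $M^{\pi_1}$ belong to $\cP$, and none of
$M^{\pi_2}$ does. Hence $\psi[\pi_1]$ is true at $w$ and $\psi[\pi_2]$ is
false, so $\theta$ fails.
\end{trivlist}

The claim contradicts the finite model property.
\end{proof}

Proposition~\ref{prop:example} shows that uniform interpolation cannot be
omitted.

If formulas can be substituted for letters, the hypotheses need not mention
fixed points at all. Following \cite[Sect.~3.4]{BCV09}, $\cL$ is \emph{closed
under formula substitution} if, for all $\phi,\psi\in\cL$ and letters $p$,
some formula of $\cL$ expresses that $\phi$ holds when $p$ is reinterpreted
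as the set of points satisfying $\psi$.

\begin{cor}\label{cor:unique}
Up to expressive equivalence, $\muML$ is the only extension of basic modal
logic that is closed under formula and program substitution and has
bisimulation invariance, the finite model property and uniform
interpolation.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that such a logic $\cL$ extends
$\muML$. We use the definition of fixed points by bisimulation quantifiers
from \cite{DH00}. By substitution, $\cL$ is closed under $\Diamond$ and
$\Box^*$. Let $\psi(p)\in\muML$ be positive in $p$, with its other letters in
$Q$, and suppose inductively that it is expressible in $\cL$. Put
$\gamma=p\land\Box^*(p\to\psi(p))$ and $\theta=\I_Q\gamma$.

Interpreting $p$ as the greatest fixed point shows that
$\nu p.\psi\models\theta$. If $\gamma$ holds at a point, then $\gamma$, and
hence $\theta$, holds at all reachable $p$-points. By monotonicity,
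$\gamma\models\psi(\theta)$. Since $\psi(\theta)$ is over $Q$, it follows that
$\theta\models\psi(\theta)$, and therefore $\theta\models\nu p.\psi$.
\end{proof}

\subsection{Second application: finite structures}

On finite structures the finite model property is vacuous. Its place is
taken by a very mild computational requirement. A logic on finite models has
\emph{decidable model checking} if each of its formulas defines a decidable
class of pointed models. No uniformity in the formula is required.

\begin{thm}[Lindstr\"om theorem for $\muML$ on finite structures]
\label{thm:finite}
Let $\cL$ be an abstract modal logic on finite models that extends $\muML$
and is closed under program substitution. Then $\cL$ has bisimulation
invariance, decidable model checking and uniform interpolation iff it is no
more expressive than $\muML$.
\end{thm}

\begin{proof}
By its finite model property, $\muML$ retains uniform interpolation on finite
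models, and it clearly has the other two properties. Conversely, suppose
that $\cL$ is a proper extension with bisimulation invariance and uniform
interpolation. Let $C_n$ be a cycle of length $n$ with exactly one
$p$-point. These models are pairwise non-bisimilar. Let $S$ be a recursively
enumerable, undecidable set of positive integers. By
Theorem~\ref{thm:dichotomy}, some formula defines the class of connected
models that are $\{p\}$-bisimilar to some $C_n$ with $n\in S$. It holds in
$C_n$ iff $n\in S$, so model checking is undecidable.
\end{proof}

There is also a version in the style of Lindstr\"om's second theorem. Call
$\cL$ \emph{effective} if its formulas are finite strings, and the Boolean
operations and the translation from $\muML$ are computable. We do not require
interpolants to be computable.

\begin{cor}
For effective logics, Theorem~\ref{thm:finite} remains true if decidable
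model checking is replaced by recursive enumerability of the valid formulas.
\end{cor}

\begin{proof}
Validity in $\muML$ is decidable. Conversely, let $\phi\in\cL$ be over the
finite set $Q$, and let $\chi$ be the characteristic formula of $(M,w)$ over
$Q$. Exactly one of $\chi\to\phi$ and $\chi\to\neg\phi$ is valid, so an
enumeration of the valid formulas decides whether $M,w\models\phi$.
\end{proof}

\section{Discussion}

We close with some comments on the scope of these results.

\subsection{Extending the $\mu$-calculus}
Corollary~\ref{cor:preservation} applies to least fixed-point logic, to
second-order logic, and to their extensions by generalized quantifiers. If
such a logic defines even one bisimulation invariant property outside
$\muML$, then it contains a bisimulation invariant axiom of infinity. On
finite models, Theorem~\ref{thm:finite} applies for instance to bisimulation
invariant polynomial time, which is captured by Otto's higher-dimensional
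$\mu$-calculus \cite{Otto99}. That logic lacks uniform interpolation, and so
does each of its bisimulation invariant extensions that keeps program
substitution and decidable model checking.

\subsection{The role of the closure conditions}
Program substitution was used to skip points, to jump inside a connected
model, and to compare two readings of one model. Relativisation, which is
essentially the special case $R;p?$, does none of this. On the other hand,
the logic of Proposition~\ref{prop:example} is built without formula
substitution. This leaves two natural questions.

\begin{qu}
Does Theorem~\ref{thm:main} hold without program substitution? Does it hold
if uniform interpolation is replaced by closure under formula substitution?
\end{qu}

\subsection{Craig interpolation and uniform interpolation}
Interpolation usually acts as a lower bound, by forcing a logic to contain
its interpolants. In Corollary~\ref{cor:unique} it acts in both directions:
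it creates the fixed points of $\muML$, and together with the finite model
property it excludes everything else. The second effect depends on
alternating the quantifiers $\I_Q$ with negation, which Craig interpolation
does not provide.

\begin{qu}
Is there a proper extension of $\muML$, closed under program substitution,
that has bisimulation invariance, the finite model property and Craig
interpolation?
\end{qu}

\end{document}
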